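\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\good}{\mathcal{E}}

\title{A Short Proof of Near Minimax Optimality\\ for Nonparametric Regression under Poisoning Attack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits Lipschitz regression when an attacker may rewrite $q$ of the $N$ training labels. Zhao and Wan showed that a local Huber estimator, followed by an $\ell_1$ projection onto Lipschitz functions, is minimax optimal up to logarithmic factors. We give a short and self-contained proof. Its main step is an elementary inequality: for every level $t$, the projection at most doubles the integral of the part of the error above $t$. Evaluating this inequality at one level gives the $\ell_\infty$ rate, and integrating it over all levels gives the $\ell_2$ rate. On the probabilistic side, we need only the largest noise value and one Chernoff bound at a fixed point. The resulting bounds are stronger than the original ones. The $\ell_2$ variance term loses its logarithm, and the $\ell_\infty$ rate is nearly optimal with a bandwidth that does not depend on $q$.
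\end{abstract}

\section{Introduction}

Training data often come from sources that cannot be fully trusted, and a few badly wrong labels can ruin a regression estimate. Robust statistics offers many remedies for parametric models, from $M$-estimators \cite{huber} to recent high dimensional algorithms \cite{dk}. Nonparametric methods are more exposed. They average over small neighborhoods, and an attacker with a modest budget can take over a whole neighborhood.

Zhao and Wan \cite{zw} determined the cost of such attacks for Lipschitz functions on $\mathbb{R}^d$. Their main theorem says that a two-stage estimator attains the squared $\ell_2$ rate $(q/N)^{(d+2)/(d+1)}+N^{-2/(d+2)}$ up to logarithmic factors, and it also bounds the $\ell_\infty$ error. Several other works treat neighboring models. \cite{du} considers outliers at random positions, \cite{moradi} analyzes smoothing splines under poisoning in one dimension, and \cite{ln} allows corrupted covariates over general star-shaped classes. We know of no proof of the theorem of \cite{zw} other than the original one.

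That proof uses twelve lemmas and a uniqueness claim for the projection. It compares the Huber estimator with two auxiliary estimators, controls sample counts and noise sums uniformly over the support, deduces from uniqueness that the projection preserves order, and then analyzes the projections of an upper and a lower envelope. In this paper, we prove the theorem for the same estimator with three short lemmas. The simplifications are the following.

Firstly, we bound the Huber estimator by reading off the sign of its score at a single point (Lemma \ref{lem:point}). No auxiliary estimator is needed, and the bound holds however many nearby samples are attacked. One Chernoff bound then controls the local noise and the local sample size together (Lemma \ref{lem:tail}).

Secondly, we replace uniqueness, order preservation and envelopes by an inequality that holds for every minimizer (Lemma \ref{lem:proj}). It reduces both risks to integrals of pointwise quantities. Hence no uniform concentration is needed, even for the $\ell_\infty$ risk.

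Finally, for completeness, we reprove the other three theorems of \cite{zw}, namely two bounds for the first stage and the minimax lower bound. We keep the numbering of that paper. The main result is Theorem \ref{thm:corrected}. Its entire proof is in sections \ref{sec:pf4} and \ref{sec:lemmas} of the appendix, and it does not use Theorems \ref{thm:l2}--\ref{thm:minimax}.

Several ingredients are borrowed. The estimators, the $\ell_1$ accounting of the attack, and the use of a cone under the graph of a Lipschitz function come from \cite{zw}. Locating an $M$-estimator by the sign of its score goes back to \cite{huber}. Comparing a best approximation with its minimum or maximum with a competitor is a classical device for lattices of functions \cite{lr,cpr}, and \cite{zw} uses it to prove order preservation. Lemma \ref{lem:proj} is a quantitative form of this device, similar in spirit to the error reduction property of isotonic regression \cite{rwd}. A related clipping argument gives sup-norm bounds for Lipschitz least squares in \cite{lse}. Our contribution is to apply the comparison at all levels, and to show that this carries the whole analysis of the projection.

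\section{Preliminaries}

Let $X_1,\ldots,X_N$, $N\geq 2$, be i.i.d.\ with density $f$ on a compact set $\X\subset\mathbb{R}^d$. The observed labels satisfy
\begin{equation}
Y_i=\eta(X_i)+W_i\quad\text{for } i\notin\mathcal{B},\qquad |\mathcal{B}|\leq q\leq N.
\end{equation}
An attack $\mathcal{A}$ chooses the set $\mathcal{B}$ and the labels in it, knowing $\eta$, all $X_i$ and $W_i$, and the estimator. The two risks are
\begin{equation}
R_2[\hat\eta]=\E\sup_{\mathcal{A}}\int_\X(\hat\eta-\eta)^2f,
\qquad
R_\infty[\hat\eta]=\E\sup_{\mathcal{A}}\sup_{x\in\X}|\hat\eta(x)-\eta(x)|.
\end{equation}
Thus the attack is fixed before the test point is drawn, as in the proofs of \cite{zw}. Expectations are outer expectations where necessary.

For functions, $\|\cdot\|_p$ is the Lebesgue $L^p(\X)$ norm. For vectors, $\|\cdot\|$ is any norm with $\|x\|\leq\sum_k|x_k|$, for example any $\ell_p$ norm. We write $B(x,r)$ for its balls, $V$ for volume, $v_d=V(B(0,1))$, and $u_+=\max\{u,0\}$.

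\section{The Initial Estimator}

The first stage in \cite{zw} is a clipped version of the local $M$-estimator of \cite{hj}. Given a kernel $K$ and a bandwidth $h>0$, put $k_i(x)=K((x-X_i)/h)$ and
\begin{equation}\label{eq:init}
\hat\eta_0(x)\in\underset{|s|\leq M}{\arg\min}\sum_{i=1}^Nk_i(x)\phi(Y_i-s),
\qquad
\phi(u)=\begin{cases}u^2,&|u|\leq T,\\ 2T|u|-T^2,&|u|>T.\end{cases}
\end{equation}
Ties may be broken in any measurable way. We use only that $\phi$ is even, convex and continuously differentiable, that $\phi'(u)=2u$ for $|u|\leq T$, and that $|\phi'|\leq 2T$.

\section{Theoretical Analysis}\label{sec:theory}

This section analyzes the initial estimator and states the lower bound. All constants in the following assumptions are positive.

\begin{ass}[Problem]\label{ass:problem}
(a) $|\eta(x)-\eta(y)|\leq L\|x-y\|$ for $x,y\in\X$;

(b) $f_m\leq f\leq f_M$ and $|\eta|\leq M$ on $\X$;

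(c) $V(B(x,r)\cap\X)\geq\alpha v_dr^d$ for $x\in\X$ and $r<D$;

(d) given $X_1,\ldots,X_N$, the $W_i$ are independent and $\E e^{\lambda W_i}\leq e^{\sigma^2\lambda^2/2}$ for $|\lambda|\leq1/\sigma$.
\end{ass}

\begin{ass}[Kernel]\label{ass:kernel}
$\int K=1$, $c_K\leq K(u)\leq C_K$ for $\|u\|\leq1$, and $K(u)=0$ for $\|u\|>1$.
\end{ass}

\begin{ass}[Parameter]\label{ass:parameter}
$T\geq4Lh+16\sigma\ln N$.
\end{ass}

These are the assumptions of \cite{zw}, except that we need no lower bound on $h$. The notation $\lesssim$ and the letters $c,C$ stand for constants that depend only on $d$, the norm, and the constants in Assumptions \ref{ass:problem} and \ref{ass:kernel}. Note that $V(\X)\leq1/f_m$.

We split the error into a part that the attacker cannot influence and a part with small integral. Let
\[
S(x)=\sum_{i=1}^Nk_i(x),\qquad Q(x)=\sum_{i\in\mathcal{B}}k_i(x),\qquad m=\tfrac18c_Kf_m\alpha v_dNh^d,
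\]
and define the local noise level
\[
\xi(x)=\min\left\{\sigma,\ \frac{|\sum_{i=1}^Nk_i(x)W_i|}{S(x)-m}\right\}\ \text{ if }S(x)>m,\qquad \xi(x)=\sigma\ \text{ otherwise}.
\]
Let $\good$ be the event $\max_i|W_i|\leq8\sigma\ln N$. Neither $\xi$ nor $\good$ depends on the attack. Markov's inequality with $\lambda=\pm1/\sigma$ and a union bound give $\Prob(\good^c)\leq4N^{-7}$.

\begin{lem}\label{lem:point}
Let $C_0=\max\{1,2M/\sigma\}$. On $\good$, for every attack and every $x\in\X$,
\[
|\hat\eta_0(x)-\eta(x)|\leq a(x)+b(x),\qquad\text{where}\quad a=C_0(Lh+\xi),\quad b=2C_0TQ/m.
\]
\end{lem}

\begin{lem}\label{lem:tail}
If $h<D$, then $\Prob(\xi(x)>s)\leq2\exp\left(-ms^2/(C_K\sigma^2)\right)$ for all $x\in\X$ and $s>0$.
\end{lem}

Both lemmas are proved in section \ref{sec:lemmas}. Integrating the tail bound gives $\E\xi(x)^2\leq2C_K\sigma^2/m$. Moreover, each $k_i$ has integral at most $h^d$ and is bounded by $C_K$. Hence, for $h<D$ and every attack,
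\begin{equation}\label{eq:ab}
\E\|a\|_2^2\lesssim h^2+\frac1{Nh^d},\qquad \|b\|_1\lesssim\frac{Tq}N,\qquad\|b\|_\infty\lesssim\frac{Tq}{Nh^d}.
\end{equation}
These estimates lead to the following bounds for the first stage.

\begin{thm}\label{thm:l2}
Under Assumptions \ref{ass:problem}--\ref{ass:parameter},
\[
R_2[\hat\eta_0]\lesssim\frac{Tq}N\min\left\{\frac{Tq}{Nh^d},1\right\}+h^2+\frac1{Nh^d}.
\]
\end{thm}

\begin{thm}\label{thm:sup}
Under Assumptions \ref{ass:problem}--\ref{ass:parameter}, if $K(u)$ is a nonincreasing function of $\|u\|$, then
\[
R_\infty[\hat\eta_0]\lesssim\frac{Tq}{Nh^d}+h+\frac{\ln N}{\sqrt{Nh^d}}.
\]
\end{thm}

The proofs are in sections \ref{sec:pf1} and \ref{sec:pf2}. Since $T\gtrsim1$, the first term in Theorem \ref{thm:l2} is at most a constant times the term $(T^2q/N)\min\{q/(Nh^d),1\}$ of \cite{zw}. The next theorem gives the benchmark for all estimators.

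\begin{thm}\label{thm:minimax}
Fix any $f$ and $\X$ allowed by Assumption \ref{ass:problem}. Let $\mathcal{F}$ consist of all $\eta$ and all laws of noise independent of the design that satisfy this assumption. Then
\[
\inf_{\hat\eta}\sup_{\mathcal{F}}R_2[\hat\eta]\gtrsim\left(\frac qN\right)^{\frac{d+2}{d+1}}+N^{-\frac2{d+2}},
\qquad
\inf_{\hat\eta}\sup_{\mathcal{F}}R_\infty[\hat\eta]\gtrsim\left(\frac qN\right)^{\frac1{d+1}}+N^{-\frac1{d+2}}.
\]
\end{thm}

The proof is in section \ref{sec:pf3}. As in \cite{zw}, the attacker hides a small cone, following the total variation principle of \cite{cgr}. With uniform noise, this attack is just a cyclic shift of the labels.

\section{Corrected Regression}

For large $q$, Theorem \ref{thm:l2} does not match the lower bound, because $b$ may have tall spikes. The second stage of \cite{zw} removes them. Let $\mathcal{G}$ consist of the restrictions to $\X$ of Lipschitz functions on $\mathbb{R}^d$ whose partial derivatives are bounded by $L$ in absolute value. By McShane's extension \cite{mcshane}, these are exactly the functions with $|g(x)-g(y)|\leq L\sum_k|x_k-y_k|$ for $x,y\in\X$. The corrected estimator is any
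\begin{equation}\label{eq:proj}
\hat\eta_c\in\underset{g\in\mathcal{G}}{\arg\min}\ \|\hat\eta_0-g\|_1.
\end{equation}
A minimizer exists by the Arzel\`a--Ascoli theorem. The class $\mathcal{G}$ contains $\eta$, and it is closed under pointwise minima, pointwise maxima and addition of constants. The next lemma uses nothing else.

\begin{lem}\label{lem:proj}
Let $u\in L^1(\X)$, and let $g$ be any minimizer of $\|u-g\|_1$ over $\mathcal{G}$. For every $t\geq0$,
\[
\int_\X(|g-\eta|-t)_+\leq2\int_\X(|u-\eta|-t)_+.
\]
\end{lem}

We can now state the main theorem.

\begin{thm}\label{thm:corrected}
Under Assumptions \ref{ass:problem}--\ref{ass:parameter}, for any choice of the minimizer in \eqref{eq:proj},
\begin{align}
R_2[\hat\eta_c]&\lesssim\left(\frac{Tq}N\right)^{\frac{d+2}{d+1}}+h^2+\frac1{Nh^d},\label{eq:main2}\\
R_\infty[\hat\eta_c]&\lesssim\left(\frac{Tq}N\right)^{\frac1{d+1}}+h+\sqrt{\frac{\ln N}{Nh^d}}.\label{eq:mainsup}
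\end{align}
\end{thm}

The proof is in section \ref{sec:pf4}, and its idea is as follows. If a Lipschitz error has maximum $H$, then the integral of its part above level $t<H$ is at least of order $(H-t)^{d+1}$. Lemmas \ref{lem:point} and \ref{lem:proj} bound the same integral from above. Comparing the two bounds at one level gives \eqref{eq:mainsup}, and integrating them over $t$ gives \eqref{eq:main2}.

Theorem \ref{thm:corrected} implies both parts of Theorem 4 of \cite{zw}:
\begin{itemize}
\item The $\ell_2$ bound stated there is $(q\ln N/N)^{(d+2)/(d+1)}+h^2+\ln N/(Nh^d)$. It refers to the choice $T\asymp\ln N$ made in that paper, whose proof also gives $Tq/N$ for general $T$. Our bound has no logarithm in the last term.
\item The $\ell_\infty$ bound stated there is the one in Theorem \ref{thm:sup}, for monotone kernels. It follows from \eqref{eq:mainsup}, without monotonicity, because
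\[
\left(\frac{Tq}N\right)^{\frac1{d+1}}=\left(\frac{Tq}{Nh^d}\right)^{\frac1{d+1}}h^{\frac d{d+1}}\leq\frac{Tq}{Nh^d}+h.
\]
\end{itemize}
With $h\asymp N^{-1/(d+2)}$ and $T\asymp\ln N$, both bounds match Theorem \ref{thm:minimax} up to logarithmic factors, for all $q$ at once.

\begin{rmk}
It matters that Lemma \ref{lem:proj} covers every minimizer, since the projection of a discontinuous function need not be unique. Take $\X=[-1,1]$, $L=1/2$ and $u(x)=\operatorname{sign}(x)$. Every $g\in\mathcal{G}$ satisfies $\|u-g\|_1\geq2-\int_0^1(g(x)-g(-x))\,dx\geq3/2$, with equality for all $g(x)=x/2+\theta$, $|\theta|\leq1/2$. The uniqueness claim in \cite{zw} therefore does not hold for general inputs. Our proof shows that the theorem does not depend on it.
\end{rmk}

\section{Conclusion}

We have given a short proof that the corrected estimator of Zhao and Wan is nearly minimax optimal under poisoning attack. The proof consists of a pointwise bound for the Huber estimator, one Chernoff bound, and one comparison inequality for the projection. It also shows that the estimator is nearly optimal in $\ell_2$ and $\ell_\infty$ simultaneously, without knowledge of the attacker's budget.

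\newpage
\appendix

Sections \ref{sec:pf1}--\ref{sec:pf3} prove the three companion theorems. Sections \ref{sec:pf4} and \ref{sec:lemmas} prove the main theorem and can be read on their own.

\section{Proof of Theorem \ref{thm:l2}: $\ell_2$ Convergence of Initial Estimator}\label{sec:pf1}

The error is always at most $2M$. Hence we may assume $h<D$, and $\good^c$ contributes $O(N^{-7})\lesssim1/(Nh^d)$. On $\good$, Lemma \ref{lem:point} gives $|\hat\eta_0-\eta|\leq a+\min\{b,2M\}$, so
\[
\|\hat\eta_0-\eta\|_2^2\leq2\|a\|_2^2+2\|b\|_1\min\{\|b\|_\infty,2M\}.
\]
The theorem follows from \eqref{eq:ab} and $f\leq f_M$. \qed

\section{Proof of Theorem \ref{thm:sup}: $\ell_\infty$ Convergence of Initial Estimator}\label{sec:pf2}

We may assume $h<D$ and $Nh^d\geq\ln^2N$, since otherwise the bound $2M$ suffices. Let $\mathcal{Z}\subset\X$ be a maximal set with pairwise distances greater than $h/N$. By Assumption \ref{ass:problem}(c), $|\mathcal{Z}|\lesssim(N/h)^d\lesssim N^{d+1}$.

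Write $K(u)=\kappa(\|u\|)$, with $\kappa(t)=\kappa(0)$ for $t<0$. For $y\in\mathcal{Z}$, put
\[
w_i(y)=\kappa\left(\frac{\|y-X_i\|}h-\frac1N\right)-\kappa\left(\frac{\|y-X_i\|}h+\frac1N\right)\in[0,C_K].
\]
Then $|k_i(x)-k_i(y)|\leq w_i(y)$ whenever $\|x-y\|\leq h/N$. For $0<l<\kappa(0)$, the set $\{\kappa>l\}$ is a half-line with endpoint $r_l\in[0,1]$. Therefore
\[
\E w_i(y)\leq\int_0^{\kappa(0)}\Prob\left(\big|\,\|y-X_i\|-hr_l\big|\leq h/N\right)dl\lesssim h^d/N\lesssim1/N.
\]
Since $e^u\leq1+2u$ on $[0,1]$, we get $\E\exp(\sum_iw_i(y)/C_K)\lesssim1$. Markov's inequality, Lemma \ref{lem:tail} and a union bound show that, with probability $1-O(1/N)$, the event $\good$ holds and
\[
\sum_iw_i(y)\leq(d+2)C_K\ln N,\qquad\xi(y)^2\leq(d+2)C_K\sigma^2\ln N/m\qquad\text{for all }y\in\mathcal{Z}.
\]

Work on this event. Given $x\in\X$, choose $y\in\mathcal{Z}$ with $\|x-y\|\leq h/N$, and follow the proof of Lemma \ref{lem:point} up to \eqref{eq:score}. There $|W_i+Lh-z|\lesssim\ln N$, so replacing $k_i(x)$ by $k_i(y)$ in the sum changes it by $O(\ln^2N)$. The last step of that proof, applied with the weights $k_i(y)$, gives
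\[
\frac{|\hat\eta_0(x)-\eta(x)|}{C_0}\leq Lh+\xi(y)+\frac{2TQ(x)+C\ln^2N}m\lesssim h+\frac{Tq}{Nh^d}+\frac{\ln N}{\sqrt{Nh^d}}.
\]
The exceptional event contributes $O(1/N)$, which the last term absorbs. \qed

\section{Proof of Theorem \ref{thm:minimax}: Minimax Convergence Rate}\label{sec:pf3}

We use the methods of Le Cam and Assouad \cite{tsybakov}. For $y\in\X$ and $0<r<\min\{D,M/L,\sigma/L\}$, let $\beta_y(x)=L(r-\|x-y\|)_+$. By Assumption \ref{ass:problem}(b) and (c), $\int\beta_y^pf\asymp r^{d+p}$ for $p=1,2$.

Suppose that the observed data under $\eta$ and under $\eta+\beta_y$ can be coupled to coincide with probability at least $1/2$. When they coincide, so do the estimates. By the triangle inequality, the averages over these two hypotheses satisfy
\begin{equation}\label{eq:two}
\E\sup_\X|\text{error}|\gtrsim r,\qquad\E\int_{B(y,r)}(\text{error})^2f\gtrsim r^{d+2}.
\end{equation}
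It suffices to obtain the two terms of each lower bound separately.

\textbf{The attack term.} Let $q\geq1$ and $r=c(q/N)^{1/(d+1)}$. Take the noise uniform on $[-\sigma,\sigma)$, which satisfies Assumption \ref{ass:problem}(d). Draw data with regression function $\beta_y$, and subtract $2\sigma$ from each label that is at least $\sigma$. Given the design, the new labels are i.i.d.\ uniform on $[-\sigma,\sigma)$, so they form a clean sample for $\eta=0$. The expected number of changes is $N\int\beta_yf/(2\sigma)\leq q/2$ if $c$ is small. By Markov's inequality, the attacker can make all of them with probability at least $1/2$. Now \eqref{eq:two} gives the first term of each bound.

\textbf{The noise term.} Let $r=cN^{-1/(d+2)}$, with $\mathcal{N}(0,\sigma^2)$ noise and no attack. Choose a maximal set $y_1,\ldots,y_n\in\X$ with pairwise distances greater than $2r$. The balls of radius $2r$ around these points cover $\X$, so $n\gtrsim r^{-d}$. For $\omega\in\{0,1\}^n$, the function $\sum_j\omega_j\beta_{y_j}=\max_j\omega_j\beta_{y_j}$ is $L$-Lipschitz and bounded by $M$. If two vectors $\omega$ differ only at $j$, the Kullback--Leibler divergence between their data laws is $N\int\beta_{y_j}^2f/(2\sigma^2)\leq1/2$ for small $c$. By Pinsker's inequality the total variation distance is at most $1/2$, so \eqref{eq:two} applies. It gives $\sup_{\mathcal{F}}R_\infty\gtrsim r$. Averaging over $\omega$ and summing over the disjoint balls gives $\sup_{\mathcal{F}}R_2\gtrsim nr^{d+2}\gtrsim r^2$. \qed

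\section{Proof of Theorem \ref{thm:corrected}: Convergence Rate of Corrected Estimator}\label{sec:pf4}

Fix an attack, and write
\[
\Delta=|\hat\eta_c-\eta|,\qquad H=\max_\X\Delta,\qquad J(t)=\int_\X(\Delta-t)_+,\qquad\rho=(Tq/N)^{\frac1{d+1}}.
\]
Since $|\hat\eta_0-\eta|\leq2M$, Lemma \ref{lem:proj} gives $J(2M)=0$. By continuity and Assumption \ref{ass:problem}(c), $H\leq2M$ always holds. Hence we may assume $h<D$, and $\good^c$ contributes only $O(N^{-7})$ to either risk, which the last terms of \eqref{eq:main2} and \eqref{eq:mainsup} absorb. From now on we work on $\good$.

The function $\Delta$ is Lipschitz with a constant $L'\lesssim1$. For $0\leq t<H$, consider the ball around a maximum point of $\Delta$ with radius $(H-t)\min\{1/(2L'),D/(4M)\}<D$. At the points of $\X$ in this ball, $\Delta-t\geq(H-t)/2$. With Assumption \ref{ass:problem}(c), this proves the left inequality in
\begin{equation}\label{eq:sandwich}
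c\,(H-t)_+^{d+1}\ \leq\ J(t)\ \leq\ 2\int_\X(a-t)_++C\rho^{d+1},\qquad t\geq0.
\end{equation}
The right inequality follows from Lemma \ref{lem:proj}, because $(|\hat\eta_0-\eta|-t)_+\leq(a-t)_++b$ by Lemma \ref{lem:point}, and $\|b\|_1\lesssim\rho^{d+1}$ by \eqref{eq:ab}.

\textbf{Bound of $R_\infty$.} Let $s^2=(d+1)C_K\sigma^2\ln N/m$ and $t=C_0(Lh+s)$. Then $(a-t)_+\leq C_0\sigma\mathbf{1}(\xi>s)$, so \eqref{eq:sandwich} gives
\[
H\lesssim h+s+\rho+V(\{x\in\X:\xi(x)>s\})^{\frac1{d+1}}.
\]
The right side does not depend on the attack. By Lemma \ref{lem:tail} and Fubini's theorem, the volume has expectation $O(N^{-(d+1)})$. By Jensen's inequality, the last term has expectation $O(1/N)\lesssim s$. This proves \eqref{eq:mainsup}.

\textbf{Bound of $R_2$.} Integrate \eqref{eq:sandwich} over $t\in[0,H]$. Since $\int_0^\infty(u-t)_+\,dt=u^2/2$ for $u\geq0$,
\[
H^{d+2}\lesssim\|\Delta\|_2^2\leq2\|a\|_2^2+2CH\rho^{d+1}.
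\]
If the last term exceeds $2\|a\|_2^2$, then $H^{d+2}\lesssim H\rho^{d+1}$, so $H\lesssim\rho$. In either case,
\[
\|\Delta\|_2^2\lesssim\|a\|_2^2+\rho^{d+2}.
\]
Again the right side does not depend on the attack. Taking expectations, and using \eqref{eq:ab} and $f\leq f_M$, proves \eqref{eq:main2}. \qed

\section{Proof of Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:point}}

Negating $\eta$, the noise and the labels leaves $a$, $b$ and $\good$ unchanged, so we may assume $\hat\eta_0(x)>\eta(x)$. Put $z=(\hat\eta_0(x)-\eta(x))/C_0$. Then $0<z\leq\sigma$ and $\eta(x)+z\leq\hat\eta_0(x)$. The convex objective in \eqref{eq:init} is nonincreasing on $[\eta(x),\hat\eta_0(x)]$, so
\[
\sum_ik_i(x)\,\phi'(Y_i-\eta(x)-z)\geq0.
\]
If $k_i(x)>0$, the clean residual $\eta(X_i)+W_i-\eta(x)-z$ has absolute value at most $Lh+8\sigma\ln N+\sigma\leq T$ on $\good$. Thus $\phi'/2$ leaves it unchanged. Attacking the label changes the value of $\phi'/2$ by at most $2T$. Since $\eta(X_i)-\eta(x)\leq Lh$, we obtain
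\begin{equation}\label{eq:score}
0\leq\sum_{i=1}^Nk_i(x)(W_i+Lh-z)+2TQ(x).
\end{equation}
If $\xi(x)=\sigma$, then $z\leq\xi(x)$ and we are done. Otherwise $S(x)>m$ and $|\sum_ik_i(x)W_i|\leq\xi(x)S(x)$. Dividing \eqref{eq:score} by $S(x)$ gives $z\leq Lh+\xi(x)+2TQ(x)/m$. \qed

\subsection{Proof of Lemma \ref{lem:tail}}

We drop the argument $x$. Since $\xi\leq\sigma$, assume $s<\sigma$. If $\xi>s$, then $|\sum_ik_iW_i|\geq s(S-m)$, which holds trivially when $S\leq m$. So $\sum_ik_i(\pm W_i-s)\geq-sm$ for one of the two signs.

Let $\lambda=s/(C_K\sigma^2)$, so that $\lambda k_i\leq s/\sigma^2\leq1/\sigma$. By Assumption \ref{ass:problem}(d), and since $e^{-u}\leq1-u/2$ on $[0,1]$,
\[
\E\left[e^{\lambda k_i(\pm W_i-s)}\,\middle|\,X_1,\ldots,X_N\right]\leq e^{\lambda^2k_i^2\sigma^2/2-\lambda sk_i}\leq e^{-\lambda sk_i/2}\leq1-\lambda sk_i/4.
\]
The $k_i$ are i.i.d., and $\E S\geq Nc_Kf_m\alpha v_dh^d=8m$ because $h<D$. By Markov's inequality, the probability for each sign is at most
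\[
e^{\lambda sm}\left(1-\lambda s\,\E k_1/4\right)^N\leq e^{\lambda sm-\lambda s\,\E S/4}\leq e^{-\lambda sm}=e^{-ms^2/(C_K\sigma^2)}.
\]
Adding the two probabilities proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:proj}}

Let $v=\eta+t$. Since $\min\{g,v\}\in\mathcal{G}$ and $g$ is a minimizer,
\[
\int_{\{g>v\}}\big(|u-g|-|u-v|\big)=\|u-g\|_1-\|u-\min\{g,v\}\|_1\leq0.
\]
At every point,
\[
g-v\leq|u-g|+(u-v)=|u-g|-|u-v|+2(u-v)_+.
\]
Integrating over $\{g>v\}$ gives $\int(g-\eta-t)_+\leq2\int(u-\eta-t)_+$. The same argument for $-u,-g,-\eta$ gives $\int(\eta-g-t)_+\leq2\int(\eta-u-t)_+$. For $t\geq0$, the sum of these two inequalities is the claim. \qed

\end{document}
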